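\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Isospectral families for $(g,m)=(6,1)$]{A short classification of the isospectral families for $(g,m)=(6,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Siffert's classification of the isospectral families $\cos(t)L_0+\sin(t)L_1$ of real symmetric $5\times5$ matrices with eigenvalues $0,\pm\frac1{\sqrt3},\pm\sqrt3$. Four scalar equations show that, whatever the eigenvalues, the quadratic form of $L_0+iL_1$ has at most two terms in suitable coordinates. The six families are read off from this normal form. We also include a short deduction of the theorem of Dorfmeister and Neher.
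\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is a short proof of the following result of Siffert \cite{si}.

\begin{theorem*}
Put $L_0=\diag(\sqrt3,\frac1{\sqrt3},0,-\frac1{\sqrt3},-\sqrt3)$ and let $L_1\in\Sym(5,\R)$. If the spectrum of $L(t)=\cos(t)L_0+\sin(t)L_1$ does not depend on $t\in\R$, then there is an $A\in\OO(5)$ commuting with $L_0$ such that $AL_1A^{-1}$ is one of
\begin{alignat*}{2}
B_1&=\tfrac1{3\sqrt3}\sm{0&5&0&2&0\\5&0&4&0&2\\0&4&0&4&0\\2&0&4&0&5\\0&2&0&5&0},&\qquad
B_2&=\tfrac1{\sqrt6}\sm{0&0&0&0&3\sqrt2\\0&0&1&0&0\\0&1&0&1&0\\0&0&1&0&0\\3\sqrt2&0&0&0&0},\\
B_3&=\tfrac1{\sqrt6}\sm{0&0&3&0&0\\0&0&0&\sqrt2&0\\3&0&0&0&3\\0&\sqrt2&0&0&0\\0&0&3&0&0},&
B_4&=\tfrac1{\sqrt3}\sm{0&1&0&2&0\\1&0&0&0&2\\0&0&0&0&0\\2&0&0&0&1\\0&2&0&1&0},\\
B_5&=\tfrac1{\sqrt3}\sm{0&\sqrt3&0&0&0\\\sqrt3&0&0&2&0\\0&0&0&0&0\\0&2&0&0&\sqrt3\\0&0&0&\sqrt3&0},&
B_6&=\tfrac1{\sqrt3}\sm{0&0&0&0&3\\0&0&0&1&0\\0&0&0&0&0\\0&1&0&0&0\\3&0&0&0&0}.
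\end{alignat*}
\end{theorem*}

Such families occur as focal shape operators of isoparametric hypersurfaces in spheres with $g=6$ principal curvatures of multiplicity $m=1$. Dorfmeister and Neher \cite{dn} proved that these hypersurfaces are homogeneous, and Siffert derived their result from the theorem above. Miyaoka had studied the families earlier \cite{mi1,mi2}; up to the signs of their entries, five of the six matrices appear in \cite[Section 2]{mi1}. For $m=2$, Qian and Tang \cite{qt} recently gave a short proof of homogeneity. It rests on Euler numbers of eigenbundles over $\Sph^2$ and does not classify the families considered here.

\smallskip

The proof in \cite{si} expands the minimal polynomial equation of $L(t)$ and the projector onto its kernel in Fourier series, and develops normal forms for symmetric matrices of square zero. It then distinguishes four orders of nilpotency of $L_0\pm iL_1$, with further subcases, and solves matrix equations of degree five in each of them. Here a single triangular form of $L_0+iL_1$ serves for all families. Three traces and one determinant give four scalar equations, which are solved in two short paragraphs. The eigenvalues enter only afterwards, so the same argument classifies the isospectral families in $\Sym(5,\R)$ with any spectrum (Proposition~\ref{normal}).

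\smallskip

The use of $L_0\pm iL_1$, of Fourier coefficients and of isotropic vectors is taken from \cite{si}. The trace equations are known from the study of circular numerical ranges, see Matache and Matache \cite{mm} and Poon and Woerdeman \cite{pw}. It is also standard to write a symmetric nilpotent matrix in a triangular form which is symmetric about the antidiagonal, compare \cite{ko}. We prove both facts below. What we add is their combination and the resulting normal form.

\smallskip

Section~\ref{class} contains the proof of the theorem and uses only elementary linear algebra. Section~\ref{geo} gives the application to isoparametric hypersurfaces.

\section{The isospectral families}\label{class}

In Subsections~\ref{s1}--\ref{s3} the matrices $L_0,L_1\in\Sym(5,\R)$ are arbitrary. The theorem follows in Subsection~\ref{s4}. We put
\[
N=L_0+iL_1,\qquad \Phi(x)=x^TNx\quad(x\in\R^5).
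\]
Thus $N^T=N$, and the quadratic form of $L(t)=\cos(t)L_0+\sin(t)L_1$ is $\re(e^{-it}\Phi)$. A star denotes the conjugate transpose. A complex vector $x$ is \emph{isotropic} if $x^Tx=0$, that is, if $x$ and $\bar x$ are orthogonal for the Hermitian product.

\subsection{Trace equations}\label{s1}

\begin{lemma}\label{trace}
If $L(t)$ is isospectral, then $N$ is nilpotent, $\tr(N^jN^*)=0$ for $j\ge2$, and $\det L(t)=0$ for all $t$.
\end{lemma}

\begin{proof}
With $z=e^{-it}$ we have $2L(t)=zN+z^{-1}N^*$. Hence the Laurent polynomial $\tr(zN+z^{-1}N^*)^n$ is constant. Its coefficients of $z^n$ and $z^{n-2}$ are $\tr N^n$ and $n\tr(N^{n-1}N^*)$. The first vanishes for $n\ge1$, so $N$ is nilpotent, and the second vanishes for $n\ge3$. Finally, $\det L(t)=\det L(t+\pi)=-\det L(t)$.
\end{proof}

\subsection{A triangular form}\label{s2}

We call a unitary basis $e_1,\dots,e_5$ of $\C^5$ \emph{adapted} if $\bar e_j=e_{6-j}$ for all $j$ and the matrix of $N$ in this basis is strictly upper triangular. Its $(j,l)$-entry is $e_{6-j}^TNe_l$, which equals the $(6-l,6-j)$-entry. So the matrix has the form
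\begin{equation}\label{tri}
\begin{pmatrix}
0&p&r&s&h\\
0&0&q&k&s\\
0&0&0&q&r\\
0&0&0&0&p\\
0&0&0&0&0
\end{pmatrix}.
\end{equation}

\begin{lemma}\label{basis}
If $N$ is nilpotent, then an adapted basis exists.
\end{lemma}

\begin{proof}
The kernel of $N$ contains an isotropic unit vector $e_1$. This is clear if $N=0$. Otherwise we take a unit vector $e_1=Ny$ with $Ne_1=0$ and get $e_1^Te_1=y^TNe_1=0$.

Put $e_5=\bar e_1$ and $W=\{e_1,e_5\}^\perp$, which is the complexification of a real three-dimensional space. Since $Ne_1=0$ and $e_5^*N=e_1^TN=0$, the matrix $N$ is block upper triangular on $\C e_1\oplus W\oplus\C e_5$, with diagonal blocks $0,G,0$. The block $G$ is again symmetric and nilpotent. The same construction applied to $G$ gives $e_2$, $e_4=\bar e_2$ and a real unit vector $e_3$. The one remaining diagonal entry vanishes by nilpotency.
\end{proof}

\begin{lemma}\label{four}
Let $L(t)$ be isospectral. In every adapted basis the entries of \eqref{tri} satisfy
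\begin{align}
p^2q^2\,\bar h&=0,\label{a}\\
2pq^2\,\bar s+(p^2k+2pqr)\,\bar h&=0,\label{b}\\
2pq\,\bar r+q^2\,\bar k+2(pk+qr)\,\bar s+(2ps+r^2)\,\bar h&=0.\label{c}
\end{align}
If $h=0$, then with $\mu=p\bar r-r\bar s$ and $\nu=|s|^2-|p|^2$ we also have
\begin{equation}\label{d}
\mu\,(k\mu+2q\nu)=0.
\end{equation}
\end{lemma}

\begin{proof}
The matrices of $N^4$, $N^3$ and $N^2$ vanish outside their upper right $3\times3$ corners, which are
\[
\sm{0&0&p^2q^2\\0&0&0\\0&0&0},\qquad
\sm{0&\ pq^2\ &p^2k+2pqr\\0&0&pq^2\\0&0&0},\qquad
\sm{pq&\ pk+qr\ &2ps+r^2\\0&q^2&pk+qr\\0&0&pq}.
\]
So \eqref{a}--\eqref{c} are the equations $\tr(N^jN^*)=0$ for $j=4,3,2$.

Let $h=0$ and $|z|=1$. Then the four corner entries of $zN+\bar zN^*$ vanish. The middle parts of its first and last columns have the cross product
\[
n=(\bar p,\bar r,\bar s)^T\times(s,r,p)^T=(\mu,\nu,\bar\mu)^T.
\]
Let $G$ be the central $3\times3$ block of \eqref{tri}. Laplace expansion along the two outer columns and the two outer rows gives
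\[
\det(zN+\bar zN^*)=n^T(zG+\bar zG^*)\,\bar n=2\re\bigl(z(k\mu^2+2q\mu\nu)\bigr).
\]
By Lemma~\ref{trace} this vanishes for all such $z$, which is \eqref{d}.
\end{proof}

\subsection{The normal form}\label{s3}

For $\zeta\in\C$ we write $[\zeta]_1=\zeta$ and $[\zeta]_{-1}=\bar\zeta$.

\begin{proposition}\label{normal}
The family $L(t)$ is isospectral if and only if there is a linear isometry $x\mapsto(w,u,v)$ of $\R^5$ onto $\R\times\C\times\C$ such that
\begin{equation}\label{nf}
\Phi=2\alpha\,wu+2\beta\,[uv]_\eps+\gamma\,v^2,
\end{equation}
where $\eps=\pm1$, $\alpha,\beta,\gamma\ge0$ and $\alpha\beta\gamma=0$.
\end{proposition}

\begin{proof}
Let $L(t)$ be isospectral. By Lemmas~\ref{trace} and~\ref{basis} there is an adapted basis. For any such basis put $\zeta_j=e_j^Tx$ and $w=\zeta_3$. Then $x\mapsto(w,\sqrt2\zeta_1,\sqrt2\zeta_2)$ is an isometry onto $\R\times\C\times\C$, and \eqref{tri} says that
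\[
\Phi=2p\,\zeta_1\bar\zeta_2+2q\,w\zeta_2+2r\,w\zeta_1+2s\,\zeta_1\zeta_2+k\,\zeta_2^2+h\,\zeta_1^2.
\]
We first obtain \eqref{nf} with complex $\alpha,\beta,\gamma$ such that $\alpha\beta\gamma=0$.

\smallskip

\emph{Case 1: $p\ne0$ and $(q,k)\ne(0,0)$.} We have $h=s=0$, by \eqref{a} and \eqref{b} if $q\ne0$, and by \eqref{b} and \eqref{c} if $q=0$. Thus $\mu=p\bar r$, and \eqref{c} and \eqref{d} become
\[
q\,(2\mu+q\bar k)=0,\qquad \mu\,(k\mu-2q|p|^2)=0.
\]
Suppose $\mu\ne0$. Then $k\mu=2q|p|^2$, and multiplying the first equation by $k$ gives $q^2(4|p|^2+|k|^2)=0$. So $q=0$ and then $k=0$, a contradiction. Hence $\mu=0$, which gives $r=0$ and $qk=0$. We obtain \eqref{nf} with $\eps=-1$ by taking $(u,v)=\sqrt2(\zeta_2,\bar\zeta_1)$ if $k=0$, and $(u,v)=\sqrt2(\bar\zeta_1,\zeta_2)$ if $q=0$.

\smallskip

\emph{Case 2: $p=0$ or $q=k=0$.} We use twice that a quadratic form on a complex plane has a nontrivial zero. If $q=k=0$, then $N$ maps $W=\Span(e_2,e_3,e_4)$ into $\C e_1$ and so vanishes on a plane in $W$. Choosing the basis of $W$ anew, with $e_2$ isotropic in this plane, we get $p=0$. So we may assume $p=0$. Then $U=\Span(e_1,e_2)$ satisfies $NU=0$, $Ne_3\in U$ and $N\bar U\subset U\oplus\C e_3$. Therefore every unitary basis $e_1,e_2$ of $U$ gives an adapted basis $e_1,e_2,e_3,\bar e_2,\bar e_1$ with $p=0$. If $Ne_3\ne0$, we take $e_1$ parallel to $Ne_3$. Then $q=0$ and $r\ne0$, so $h=0$ by \eqref{c}. If $Ne_3=0$, then $q=0$, and we choose $e_5\in\bar U$ with $h=e_5^TNe_5=0$. Either way $p=q=h=0$, and \eqref{d} gives $rsk=0$. We obtain \eqref{nf} with $\eps=1$ by taking $(u,v)=\sqrt2(\zeta_1,\zeta_2)$.

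\smallskip

The rotation $(w,u,v)\mapsto(w,e^{ia}u,e^{ib}v)$ multiplies the three terms of \eqref{nf} by $e^{ia}$, $e^{i\eps(a+b)}$ and $e^{2ib}$. Any two of these factors can be prescribed, and at most two terms are present. So we can make $\alpha,\beta,\gamma\ge0$.

Conversely, assume \eqref{nf}. For the same reason there is such a rotation $R_t$ with $\Phi\circ R_t=e^{it}\Phi$. Then $L(t)=R_tL_0R_t^{-1}$, so the family is isospectral.
\end{proof}

\subsection{The six families}\label{s4}

We now prove the theorem of the introduction, together with its converse and with the dimensions of $E=\Span_{t\in\R}\ker L(t)$ recorded in \cite{si}.

\begin{theorem}\label{main}
Let $L_0=\diag(\sqrt3,\frac1{\sqrt3},0,-\frac1{\sqrt3},-\sqrt3)$. Then $L(t)$ is isospectral if and only if $AL_1A^{-1}\in\{B_1,\dots,B_6\}$ for some $A\in\OO(5)$ commuting with $L_0$. The corresponding values of $\dim E$ are $3,2,2,1,1,1$.
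\end{theorem}

\begin{proof}
Let $L(t)$ be isospectral. We apply Proposition~\ref{normal} to $\sqrt3L(t)$, whose eigenvalues are $3,1,0,-1,-3$. Write $u=u_1+iu_2$ and $v=v_1+iv_2$. In the coordinates $(w,u_1,v_1;u_2,v_2)\in\R^3\oplus\R^2$, the real and imaginary parts of \eqref{nf} show that $\sqrt3L_0$ and $\sqrt3L_1$ have the matrices $\sm{P&0\\0&-Q}$ and $\sm{0&C^T\\C&0}$, where
\[
P=\begin{pmatrix}0&\alpha&0\\\alpha&0&\beta\\0&\beta&\gamma\end{pmatrix},\qquad
Q=\begin{pmatrix}0&\beta\\\beta&\gamma\end{pmatrix},\qquad
C=\begin{pmatrix}\alpha&0&\eps\beta\\0&\eps\beta&\gamma\end{pmatrix}.
\]
It suffices to find unit eigenvectors $f_\lambda$ of $\sqrt3L_0$, with eigenvalue $\lambda$, such that $L_1$ has one of the matrices $B_j$ in the basis $f_3,f_1,f_0,f_{-1},f_{-3}$. Below, triples lie in the summand $\R^3$ and pairs in the summand $\R^2$.

\smallskip

\emph{Let $\gamma=0$.} The eigenvalues are $0,\pm\sqrt{\alpha^2+\beta^2},\pm\beta$, so $\alpha=\sqrt8$ and $\beta=1$. For
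\[
f_{\pm3}=\tfrac1{\sqrt{18}}(\sqrt8,\pm3,1),\qquad f_0=\tfrac13(1,0,-\sqrt8),\qquad f_{\pm1}=\tfrac1{\sqrt2}(1,\mp1)
\]
we find
\[
Cf_{\pm3}=\tfrac{4-\eps}3f_{\pm1}+\tfrac{4+2\eps}3f_{\mp1},\qquad Cf_0=\tfrac{2-2\eps}3(f_1+f_{-1}).
\]
This is $B_1$ for $\eps=-1$ and $B_4$ for $\eps=1$.

\smallskip

\emph{Let $\beta=0$.} The eigenvalues are $0,\pm\alpha,\pm\gamma$, so $\{\alpha,\gamma\}=\{1,3\}$. For
\[
f_{\pm\alpha}=\tfrac1{\sqrt2}(1,\pm1,0),\qquad f_\gamma=(0,0,1),\qquad f_0=(1,0),\qquad f_{-\gamma}=(0,1)
\]
we find $Cf_{\pm\alpha}=\frac\alpha{\sqrt2}f_0$ and $Cf_\gamma=\gamma f_{-\gamma}$. This is $B_2$ for $\alpha=1$ and $B_3$ for $\alpha=3$.

\smallskip

\emph{Let $\alpha=0$.} The eigenvalues are $0$ and those of $Q$ and $-Q$. As $\det Q\le0\le\tr Q$, the eigenvalues of $Q$ are $3$ and $-1$. So $\beta=\sqrt3$ and $\gamma=2$. Take $f_0=(1,0,0)$ and
\begin{alignat*}{2}
f_3&=\tfrac12(0,1,\sqrt3),&\qquad f_{-1}&=\tfrac\eps2(0,\sqrt3,-1),\\
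f_{-3}&=\tfrac12(1,\sqrt3),& f_1&=\tfrac12(-\sqrt3,1).
\end{alignat*}
Then $Cf_0=0$. For $\eps=-1$ we find $Cf_3=\sqrt3f_1$ and $Cf_{-1}=2f_1+\sqrt3f_{-3}$, which is $B_5$. For $\eps=1$ we find $Cf_3=3f_{-3}$ and $Cf_{-1}=f_1$, which is $B_6$.

\smallskip

Conversely, each $B_j$ has been obtained from a form \eqref{nf}, so it defines an isospectral family by Proposition~\ref{normal}. The kernel of $L(t)$ is spanned by $R_tf_0$. In the coordinates $(w,u,v)$ this vector is $\frac13(1,0,-\sqrt8\,e^{-2it})$ for $B_1$, so $\dim E=3$. It is $(0,ie^{it},0)$ for $B_2$ and $B_3$, so $\dim E=2$. The third columns of $B_4,B_5,B_6$ vanish, so $\dim E=1$ for these.
\end{proof}

\section{Isoparametric hypersurfaces with $(g,m)=(6,1)$}\label{geo}

We recall how the families arise and then deduce homogeneity. The route is that of \cite[Section 2]{si}, but we use only that the list in Theorem~\ref{main} is finite. The classical moving frame argument takes the place of the criterion of Abresch quoted there.

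\subsection{Focal shape operators}

Let $M\subset\Sph^7$ be a compact connected hypersurface with six distinct constant principal curvatures, position vector $x$ and unit normal field $\xi$. We use the following results of M\"unzner \cite{mu}. The principal curvatures are $\cot\theta_1,\dots,\cot\theta_6$, where $0<\theta_1<\frac\pi6$ and $\theta_j=\theta_1+(j-1)\frac\pi6$. The map $F_j=\cos(\theta_j)x+\sin(\theta_j)\xi$ is a submersion onto a five-dimensional submanifold $M_j\subset\Sph^7$. For every unit normal vector $\eta$ of $M_j$, the shape operator $\mathcal A_\eta$ has the eigenvalues $0,\pm\frac1{\sqrt3},\pm\sqrt3$.

\subsection{Homogeneity}

\begin{theorem}[Dorfmeister and Neher \cite{dn}]
The hypersurface $M$ is an orbit of a subgroup of $\SO(8)$.
\end{theorem}

\begin{proof}
On the universal cover $\widetilde M$ choose unit principal vector fields $X_1,\dots,X_6$ and put $\Gamma_{ljk}=\langle\nabla_{X_l}X_j,X_k\rangle$. We have $dF_j(X_l)=c_{jl}X_l$ with the constants $c_{jl}=\sin(\theta_l-\theta_j)/\sin\theta_l$. So the $X_l$ with $l\ne j$ span the tangent space of $M_j$, while $\eta=-\sin(\theta_j)x+\cos(\theta_j)\xi$ and $X_j$ span its normal space. Differentiating these two normal fields along $X_l$ gives, for $k,l\ne j$,
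\[
\mathcal A_\eta X_l=\cot(\theta_l-\theta_j)X_l,\qquad
\langle\mathcal A_{X_j}X_l,X_k\rangle=-\Gamma_{ljk}/c_{jl}.
\]
In the basis $X_{j+1},\dots,X_{j+5}$, with indices modulo $6$, Theorem~\ref{main} applies to $L_0=\mathcal A_\eta$ and $L_1=\mathcal A_{X_j}$. An orthogonal matrix commuting with $L_0$ is diagonal with entries $\pm1$, so there are only finitely many possibilities for $L_1$. Hence the continuous functions $\Gamma_{ljk}$ with $k,l\ne j$ are constant. Since $\Gamma_{ljk}=-\Gamma_{lkj}$, all $\Gamma_{ljk}$ are constant.

By the formulas of Gauss and Weingarten, the frame
\[
\mathcal F=(x,X_1,\dots,X_6,\xi)\colon\widetilde M\to\OO(8)
\]
therefore satisfies $d\mathcal F(X_l)=\mathcal FK_l$ with constant skew-symmetric matrices $K_l$. The flow of $X_l$ is complete because $M$ is compact, and it multiplies $\mathcal F$ on the right by $\exp(tK_l)$. Any two points of $\widetilde M$ are joined by a finite sequence of such flows. Choose coordinates in $\R^8$ so that $\mathcal F$ is the identity at one point. Then $\mathcal F(\widetilde M)$ is the group generated by the matrices $\exp(tK_l)$. Taking first columns shows that $M$ is an orbit of this group.
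\end{proof}

\begin{thebibliography}{9}

\bibitem{dn} J. Dorfmeister and E. Neher, \emph{Isoparametric hypersurfaces, case $g=6$, $m=1$}, Comm. Algebra \textbf{13} (1985), 2299--2368.

\bibitem{ko} D. Kokol Bukov\v sek and M. Omladi\v c, \emph{Linear spaces of symmetric nilpotent matrices}, Linear Algebra Appl. \textbf{530} (2017), 384--404.

\bibitem{mm} V. Matache and M. T. Matache, \emph{When is the numerical range of a nilpotent matrix circular?}, Appl. Math. Comput. \textbf{216} (2010), 269--275.

\bibitem{mi1} R. Miyaoka, \emph{The Dorfmeister--Neher theorem on isoparametric hypersurfaces}, Osaka J. Math. \textbf{46} (2009), 695--715; arXiv:math/0602519.

\bibitem{mi2} R. Miyaoka, \emph{Remarks on ``The Dorfmeister--Neher theorem on isoparametric hypersurfaces''}, Osaka J. Math. \textbf{52} (2015), 373--376.

\bibitem{mu} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren}, Math. Ann. \textbf{251} (1980), 57--71.

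\bibitem{pw} E. Poon and H. J. Woerdeman, \emph{Isospectrality and matrices with concentric circular higher rank numerical ranges}, arXiv:2103.12885.

\bibitem{qt} C. Qian and Z. Tang, \emph{A concise proof of homogeneity of an isoparametric hypersurface with $(g,m)=(6,2)$}, arXiv:2609.16658.

\bibitem{si} A. Siffert, \emph{Classification of isoparametric hypersurfaces in spheres with $(g,m)=(6,1)$}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2217--2230; arXiv:1503.04482.

\end{thebibliography}

\end{document}
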